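\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eb}{\bar e}
\newcommand{\fb}{\bar f}

\begin{document}
\renewcommand\thesubsection{\arabic{subsection}}

\title[One cubic, factorised twice]{Every Somos $4$ is a Somos $k$:\\
one cubic, factorised twice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van der Poorten and Swart proved that a Somos~$4$ sequence obeys a
three-term relation of every larger gap, with coefficients taken from one
of Ward's elliptic sequences. We give a simpler proof. A single cubic
polynomial is factorised in each of its two variables, and comparison of
the factorisations leads from each gap to the next, whatever its parity.
The result holds over any field, and vanishing terms are allowed for.
\end{abstract}

\maketitle

\subsection{The relations of van der Poorten and Swart}
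A Somos~$4$ sequence is a solution $(A_h)$, in some field, of a recurrence
\begin{equation}\label{eq:somos}
A_{h-2}A_{h+2}=\alpha^2A_{h-1}A_{h+1}-\beta A_h^2\,.
\end{equation}
Here $\alpha$ may be taken from a quadratic extension if need be. Alf van
der Poorten and Christine Swart \cite[Theorem~3]{PS} attach to $(A_h)$ a
companion solution $(W_m)$, beginning $W_0=0$, $W_1=1$, $W_2=\alpha$, and
show that for all integers $h$ and $m$
\begin{align}
A_{h-m}A_{h+m}&=W_m^2A_{h-1}A_{h+1}-W_{m-1}W_{m+1}A_h^2\,,
\label{eq:even}\\
W_2A_{h-m}A_{h+m+1}&=W_mW_{m+1}A_{h-1}A_{h+2}-W_{m-1}W_{m+2}A_hA_{h+1}\,.
\label{eq:odd}
\end{align}
So the relation of gap~$4$ brings with it relations of all gaps $2m$ and
$2m+1$. When $A=W$, the family \eqref{eq:even} is Morgan Ward's
definition of an elliptic sequence~\cite{Wa}, and the theorem says that
this heavily overdetermined definition is consistent.

\subsection{Earlier arguments}
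The proof in \cite{PS} consists of two inductions, one through the even
gaps and one through the odd. Each ends in an identity of its own, which
is verified by expanding a product and reducing it to a symmetric form
with the help of several preparatory formulas.

Over the complex numbers one may instead solve \eqref{eq:somos} by the
Weierstrass $\sigma$-function and quote its addition formulas, as do
Andrew Hone \cite{Ho1,Ho2} and Andrei Svinin~\cite{Sv}. Alexey
Ustinov~\cite{Us} develops the theory of Somos~$4$ without elliptic
functions. Nikolai Beluhov~\cite{Be} bounds the rank of arrays such as
$(A_{h-m}A_{h+m})$ by way of their contiguous minors. Junyan Xu~\cite{Xu}
treats the case $A=W$, over commutative rings, by induction within a
four-parameter family of quartic relations.

The argument below is closest to that of \cite{PS}, from which we keep the
ratios $e_h$, the factored form \eqref{eq:EF} of the right-hand sides, and
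the plan of inducting on the gap. The change is that the gap grows by one
at a time rather than by two. The identity needed for that step serves
both parities, and it is read off from the roots of two quadratics with
nothing to expand. Sections \ref{s:cubic}--\ref{s:induction} contain the
whole proof when no division by zero occurs. Section~\ref{s:zeros}
removes that proviso by specialisation.

\subsection{A cubic}\label{s:cubic}
Call a solution $(A_h)_{h\ge0}$ of \eqref{eq:somos} \emph{regular} if
$A_h\ne0$ for all $h\ge1$; the term $A_0$ may vanish. For such a sequence,
and $h\ge1$, put
\[
e_h=\frac{A_{h-1}A_{h+1}}{A_h^2}\,,\qquad
f_h=\frac{A_{h-1}A_{h+2}}{A_hA_{h+1}}\,.
\]
These ratios are non-zero for $h\ge2$. The definitions and
\eqref{eq:somos} give
\begin{equation}\label{eq:products}
e_he_{h+1}=f_h\,,\qquad
f_{h-1}f_h=\frac{A_{h-2}A_{h+2}}{A_h^2}=\alpha^2e_h-\beta\,.
\end{equation}
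We want to read each of these as the product of the roots of a quadratic.
So consider
\begin{align*}
P(X,Y)&=\alpha^2X^2+(Y^2-\gamma Y-\beta)X+\alpha^2Y\\
      &=XY^2+(\alpha^2-\gamma X)Y+X(\alpha^2X-\beta)\,,
\end{align*}
where $\gamma$, the \emph{invariant} of the sequence, is chosen to make
$P(e_2,f_2)=0$. That is,
\begin{equation}\label{eq:gamma}
\gamma=f_2+\frac{\alpha^2}{e_2}+\frac{\alpha^2e_2-\beta}{f_2}\,,
\end{equation}
which depends only on $\alpha^2$, $\beta$ and $A_1,\dots,A_4$.

\begin{proposition}\label{pr:cubic}
For a regular sequence with invariant $\gamma$,
\begin{alignat}{2}
P(X,f_h)&=\alpha^2(X-e_h)(X-e_{h+1})&\qquad&(h\ge1),\label{eq:X}\\
P(e_h,Y)&=e_h(Y-f_{h-1})(Y-f_h)&&(h\ge2).\label{eq:Y}
\end{alignat}
\end{proposition}

\begin{proof}
In each identity the two sides have the same quadratic term and, by
\eqref{eq:products}, the same constant term. They are therefore equal as
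soon as they have a common non-zero root.

Suppose that $h\ge2$ and $P(e_h,f_h)=0$, as is so for $h=2$. Then
\eqref{eq:X} and \eqref{eq:Y} hold at~$h$. The former gives
$P(e_{h+1},f_h)=0$, hence \eqref{eq:Y} at $h+1$, hence
$P(e_{h+1},f_{h+1})=0$. This covers all $h\ge2$. Lastly, \eqref{eq:Y}
gives $P(e_2,f_1)=0$, whence \eqref{eq:X} at $h=1$.
\end{proof}

\subsection{The companion sequence}\label{s:companion}
As in \cite{PS}, the companion $(W_m)$ is the solution of \eqref{eq:somos}
that starts
\[
W_0=0\,,\quad W_1=1\,,\quad W_2=\alpha\,,\quad W_3=\beta\,,\quad
W_4=\alpha\beta\gamma-\alpha^5\,.
\]
These five values do satisfy \eqref{eq:somos} at $h=2$. Suppose that
$(W_m)$ is regular, and write $\eb_m$, $\fb_m$ for its ratios. Then
$\eb_2=\beta/\alpha^2$ and $\fb_2=\gamma-\alpha^4/\beta$, so by
\eqref{eq:gamma} its invariant is again $\gamma$. Thus
Proposition~\ref{pr:cubic} applies to $(A_h)$ and to $(W_m)$ \emph{with the
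same polynomial}~$P$.

\subsection{From one gap to the next}\label{s:induction}
We now evaluate $P$ at a point having one co-ordinate from each sequence.

\begin{theorem}\label{th:main}
If $(A_h)$ and its companion $(W_m)$ are regular, then \eqref{eq:even} and
\eqref{eq:odd} hold for all $h\ge m\ge1$.
\end{theorem}

\begin{proof}
Write $E_{h,m}$ and $\alpha F_{h,m}$ for the right-hand sides of
\eqref{eq:even} and \eqref{eq:odd}, so that
\begin{equation}\label{eq:EF}
E_{h,m}=A_h^2W_m^2(e_h-\eb_m)\,,\qquad
\alpha F_{h,m}=A_hA_{h+1}W_mW_{m+1}(f_h-\fb_m)\,.
\end{equation}
Factorise $P(e_h,\fb_m)$ first by \eqref{eq:X} for $W$, then by
\eqref{eq:Y} for $A$. Since $A_h^4e_h=A_{h-1}A_h\cdot A_hA_{h+1}$, we
obtain, for $h\ge2$ and $m\ge1$,
\begin{equation}\label{eq:step1}
E_{h,m}E_{h,m+1}=\alpha^{-2}A_h^4W_m^2W_{m+1}^2\,P(e_h,\fb_m)
=F_{h-1,m}F_{h,m}\,.
\end{equation}
With the two sequences interchanged, the same line reads, for $h\ge1$ and
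$m\ge2$,
\begin{equation}\label{eq:step2}
E_{h,m}E_{h+1,m}=\alpha^{-2}W_m^4A_h^2A_{h+1}^2\,P(\eb_m,f_h)
=F_{h,m-1}F_{h,m}\,.
\end{equation}

We must show that $E_{h,m}=A_{h-m}A_{h+m}$ and $F_{h,m}=A_{h-m}A_{h+m+1}$
for $h\ge m$. This is true for $m=1$ because $W_0=0$. If it is true for
$m$, then for all $h\ge m+1$ we find from \eqref{eq:step1}, and then from
\eqref{eq:step2}, that
\begin{align*}
E_{h,m+1}&=\frac{A_{h-m-1}A_{h+m}\cdot A_{h-m}A_{h+m+1}}{A_{h-m}A_{h+m}}
=A_{h-m-1}A_{h+m+1}\,,\\
F_{h,m+1}&=\frac{A_{h-m-1}A_{h+m+1}\cdot A_{h-m}A_{h+m+2}}
{A_{h-m}A_{h+m+1}}=A_{h-m-1}A_{h+m+2}\,.\qedhere
\end{align*}
\end{proof}

\subsection{Vanishing terms}\label{s:zeros}
When a term vanishes, \eqref{eq:somos} no longer determines the term four
places on. The convention of \cite{PS} is to fill such holes by means of
the recurrence relations. The next statement shows that this can be done
so that all the relations hold at once.

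\begin{theorem}\label{th:all}
\textup{(a)} If $\alpha$, $\beta$, $\gamma$ are indeterminates, then $W_m$
lies in $R=\Z[\alpha^2,\beta,\gamma]$ for odd $m$, and in $\alpha R$ for
even $m$. So, with $W_{-m}=-W_m$, the companion sequence is defined for
all values of $\alpha$, $\beta$, $\gamma$ in any field. The relations
\eqref{eq:even} and \eqref{eq:odd} hold with $A=W$ for all $h,m\in\Z$.

\textup{(b)} In any field, let $\alpha$, $\beta$ and non-zero
$A_1,\dots,A_4$ be given, and define $\gamma$ by \eqref{eq:gamma}. The four
terms extend to a sequence $(A_h)_{h\in\Z}$ satisfying \eqref{eq:even} and
\eqref{eq:odd} for all $h,m\in\Z$. In particular, every two-sided solution
of \eqref{eq:somos} with non-zero terms satisfies all these relations.
\end{theorem}

\begin{proof}
Take the data to be indeterminates: $\alpha,\beta,\gamma$ in (a), and
$\alpha,\beta,A_1,\dots,A_4$ in~(b). For $\alpha=2$, $\beta=3$ the sequence
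$A_h=h+\frac12$ solves \eqref{eq:somos}, with $\gamma=6$ and companion
$W_m=m$. By induction along \eqref{eq:somos}, each generic $A_h$
($h\in\Z$) and $W_m$ ($m\ge1$) is a rational function taking these non-zero
values at that point. So none of them is zero, and Theorem~\ref{th:main}
applies. Its case $h=m+1$ is
\begin{equation}\label{eq:double}
\begin{aligned}
A_1A_{2m+1}&=W_m^2A_mA_{m+2}-W_{m-1}W_{m+1}A_{m+1}^2\,,\\
\alpha A_1A_{2m+2}&=W_mW_{m+1}A_mA_{m+3}-W_{m-1}W_{m+2}A_{m+1}A_{m+2}\,,
\end{aligned}
\end{equation}
which for $m\ge2$ expresses $A_5$, $A_6$, \dots\ by earlier terms. Note also
that \eqref{eq:even} and \eqref{eq:odd} are trivial for $m=0$, and are
unchanged by $m\mapsto-m$ and by $m\mapsto-1-m$ respectively.

(a) Take $A=W$, which is its own companion. Each product on the right of
\eqref{eq:double} then has either no factors or four factors of even index
in the first line, and exactly two in the second. So $W_m\in R$ or
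$W_m\in\alpha R$ as claimed, by induction. Both sides of each relation
change sign when $h$ and $m$ are exchanged. This and the symmetries just
noted reduce all cases to $h\ge m\ge1$. The relations are now polynomial
identities, and we may substitute any values in them.

(b) The ring $L=\Z[\alpha^2,\beta,A_1^{\pm1},\dots,A_4^{\pm1}]$ contains
$\gamma$, so (a) and \eqref{eq:double} give $A_h\in L$ for $h\ge1$. The
reversed solution $(A_{5-h})$ gives the same for $h\le0$. By
Proposition~\ref{pr:cubic} all translates of $(A_h)$ have the same
invariant, so Theorem~\ref{th:main} yields the relations for all $h\in\Z$
and $m\ge1$, and hence for all~$m$. Now substitute the given values. The
resulting sequence satisfies \eqref{eq:somos}, the case $m=2$ of
\eqref{eq:even}. It therefore coincides with any solution that has non-zero
terms and the same $A_1,\dots,A_4$.
\end{proof}

By (a), the factor $W_2=\alpha$ may be cancelled from \eqref{eq:odd} before
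values are substituted. Both relations then have coefficient $1$ on the
left and coefficients in $R$ on the right. Thus a Somos~$4$ is a
three-term Somos~$k$ for every $k\ge5$ over its own field of definition,
even if its first coefficient is zero or is not a square.

\subsection{Comments}

\subsubsection{}
The theorem of \cite{PS} is phrased in terms of a curve
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x
\]
with points $S=(0,0)$ and $M$. There the sequences are defined from their
ratios $e_h=-x(M+hS)$ and $\eb_m=-x(mS)$, with $W_1=1$ and $W_2=\alpha$.
We check that these are the sequences treated above, for
\[
\alpha=a_3\,,\qquad \beta=a_2a_3^2-a_1a_3a_4-a_4^2\,,\qquad
\gamma=a_1a_3+2a_4\,.
\]
The line $y=\lambda x$ meets the curve at $S$ and where
\begin{equation}\label{eq:line}
x^2+(a_2-a_1\lambda-\lambda^2)x+(a_4-a_3\lambda)=0\,.
\end{equation}
So if $Q=(u,v)$ and $-Q=(u,v')$, with $u\ne0$, then
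\[
x(Q)\,x(Q+S)=a_4-a_3v/u\,,\qquad x(Q)\,x(Q-S)=a_4-a_3v'/u\,.
\]
Since $v+v'=-a_1u-a_3$ and $vv'=-u(u^2+a_2u+a_4)$, these two quantities
have product $-\alpha^2u-\beta$ and sum $\gamma+\alpha^2/u$. For $Q=M+hS$
that reads
\begin{equation}\label{eq:curve}
f_{h-1}f_h=\alpha^2e_h-\beta\,,\qquad f_{h-1}+f_h=\gamma-\alpha^2/e_h\,.
\end{equation}
If $M$ is not a multiple of $S$, all the $e_h$ are finite and non-zero,
and \eqref{eq:curve} says that $(A_h)$ solves \eqref{eq:somos} with
invariant $\gamma$. This is the case of Theorem~\ref{th:all}(b).

As for $W$, the tangent $\lambda=a_4/a_3$ in \eqref{eq:line} gives
$\eb_2=\beta/\alpha^2$, that is $W_3=\beta$. With $M$ the zero of the group,
the second formula of \eqref{eq:curve} gives $\fb_2=\gamma-\alpha^4/\beta$,
which is our value of $W_4$, and the first gives \eqref{eq:somos}. So the
two definitions of $W$ agree for as long as the $\eb_m$ are finite; beyond
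that, Theorem~\ref{th:all}(a) supplies the continuation. Finally, if $M=kS$
then $e_h=\eb_{h+k}$, so that $A_h=c\,d^hW_{h+k}$ for constants $c$
and~$d$. Neither the shift nor the factor $c\,d^h$ affects \eqref{eq:even}
or \eqref{eq:odd}, and Theorem~\ref{th:all}(a) covers this, the singular
case of~\cite{PS}.

\subsubsection{}
Several ingredients are old. The invariant $\gamma$ occurs in Swart's
thesis~\cite{Sw} and in~\cite{Ho1}. The middle coefficients of
\eqref{eq:X} and \eqref{eq:Y}, which our proof never has to compute, give
identities found in Corollary~2 and Proposition~1 of~\cite{PS}. Moving along
a biquadratic curve by exchanging roots in each variable in turn is the
construction of Quispel, Roberts and Thompson~\cite{QRT}. In
Section~\ref{s:zeros}, the use of duplication formulas to control
denominators follows Ward~\cite{Wa} and Hone and Swart~\cite{HS}, and the
test sequence $W_m=m$ is used for the same purpose by Xu~\cite{Xu}. The
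step we have not seen elsewhere is \eqref{eq:step1}, where the two
factorisations are applied to different sequences and so tie the even
gaps to the odd.

\subsubsection{}
The reason for the saving is this. The theorem may be read as saying that
the two arrays $(A_{h-m}A_{h+m})$ and $(A_{h-m}A_{h+m+1})$ have rank at
most two, a condition on $3\times3$ minors. But if $E_{h,m}$ is placed at
position $(h-m,h+m)$ of a single array, and $F_{h,m}$ at $(h-m,h+m+1)$,
then the claim is that this array is $(A_iA_j)$, of rank one. Only its
contiguous $2\times2$ minors need attention, and their vanishing is exactly
\eqref{eq:step1} and \eqref{eq:step2}.

\end{document}
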